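\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Tag}{\mathrm{tag}}
\newcommand{\Col}{\mathrm{color}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\mW}{\mathsf{W}}
\newcommand{\Clock}{\textsc{Clock}}

\title{The Probe Threshold for Locally Checkable Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\raggedleft\small
And the end of all our exploring\\
Will be to arrive where we started\\[1ex]
---T.~S.~Eliot, \textit{Little Gidding} (1942)
\end{quote}

\begin{abstract}
Brandt, Grunau and Rozho\v{n} proved that a locally checkable labeling problem on bounded-degree graphs that has a randomized local computation algorithm with $o(\sqrt{\log n})$ probes also has a deterministic one with $O(\log^* n)$ probes. They conjectured that $o(\log n)$ probes already suffice for this speedup. We show that the true threshold is $\Theta(\log n/\log\log n)$. Every algorithm with $o(\log n/\log\log n)$ probes can be sped up, and there is a problem whose randomized probe complexity is $\Theta(\log n/\log\log n)$. In particular, the conjecture is false. Both results come from analyzing a run in terms of exactly what it explores, in place of the whole neighborhood that it might explore.
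\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{local computation algorithm} (LCA) \cite{RTVX,ARVX} gives access to a solution of a graph problem one node at a time. Asked about a node, it makes a few probes into the graph and returns that node's label. Different queries share nothing but a random seed, and yet their answers must fit together. The standard family of problems for this model consists of the \emph{locally checkable labeling} (LCL) problems \cite{NS} on graphs of bounded degree. It includes coloring, maximal matching and sinkless orientation.

Not every function of the number $n$ of nodes is the probe complexity of an LCL. Brandt, Grunau and Rozho\v{n} \cite[Theorem~1.2]{BGR} showed that none lies between $\omega(\log^* n)$ and $o(\sqrt{\log n})$. They also showed that sinkless orientation needs $\Theta(\log n)$ probes, and proposed that the gap extends all the way to that point.

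\begin{conjecture}[{\cite[Conjecture~1.3]{BGR}}]
If an LCL has a randomized LCA with $o(\log n)$ probes, then it has a deterministic LCA with $O(\log^* n)$ probes.
\end{conjecture}

We settle this conjecture by finding where the gap ends. The speedup holds for $o(\log n/\log\log n)$ probes (Theorem~\ref{thm:gap}). It fails for a problem that can be solved with $O(\log n/\log\log n)$ probes (Theorem~\ref{thm:main}).

Our starting point is the principle of \emph{exact exploration} of Blass, Dershowitz and Gurevich \cite{BDG}. In analyzing a step of a sequential algorithm, they replace the fixed set of all terms that might matter by the set actually explored in the state at hand. The values found there determine the outcome, and earlier values determine what is explored later.

For an LCA with $T$ probes, the part of the graph that might matter is a ball of radius $T$, and the number of such balls is doubly exponential in $T$. The part actually explored is a connected set of $O(T)$ nodes, and it has one of only $2^{O(T\log T)}$ shapes. The threshold lies where this count reaches $n$.

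Section~\ref{sec:back} fixes the model and describes earlier work. Section~\ref{sec:explore} uses explore sets to turn a randomized algorithm into a family of unlikely events, each living on a small connected set. Section~\ref{sec:avoid} shows how to avoid all of these events deterministically, which gives the speedup.

The counterexample occupies the next two sections. Section~\ref{sec:counter} builds a counter whose states are shapes, and Section~\ref{sec:clock} turns it into an LCL. Two variations and a short discussion close the paper.

We begin with what the threshold means for the classification of local problems.

\section{Significance}

A gap theorem applies to all problems at once, so it serves as a source of both algorithms and lower bounds.

\paragraph{Sharpness.}
Suppose an LCL is known not to be solvable in $O(\log^* n)$ rounds of distributed computation. Theorem~\ref{thm:gap} then gives a lower bound of $\Omega(\log n/\log\log n)$ probes, even with shared randomness and with probes to arbitrary nodes. Theorem~\ref{thm:main} shows that no stronger bound follows from that hypothesis.

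\paragraph{Derandomization.}
The speedup rests on a local form of the Lov\'asz Local Lemma (Theorem~\ref{thm:avoid}). Events on connected sets of at most $k$ nodes can be avoided greedily, in any order of the nodes, as soon as their probabilities are below $2^{-Ck\log k}$. A direct use of conditional expectations asks for $2^{-Ck^2}$.

\paragraph{Cycles.}
A label carries only a bounded amount of information. A probe that leads back to one of $T$ nodes seen earlier can carry $\log T$ bits. Our counterexample shows that a locally checkable problem can put these extra bits to use.

\section{Background}\label{sec:back}

Graphs are finite and simple, with degrees at most a constant $\Delta\ge2$. The edges at each node are numbered by \emph{ports}. We write $[n]=\{1,\dots,n\}$.

\begin{definition}[LCL]
An LCL consists of a degree bound, finite sets of input and output labels, a radius $r$, and a constraint on labeled balls of radius $r$. An output labeling is \emph{correct} if the constraint holds at every node.
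\end{definition}

Labels on half-edges, as used in \cite{BGR}, are treated as node labels listed by port. We use the following conventions for algorithms.
\begin{itemize}
\item The nodes of an $n$-node graph have distinct identifiers from $[n]$. The \emph{record} of a node consists of its input label and the identifiers of its neighbors in port order.
\item An LCA receives $n$, the identifier of the queried node, and a seed $\rho$ common to all queries. A \emph{probe} names an identifier and returns its record. The cost is the worst-case number of probes in a query. Probing one port at a time, as in \cite{BGR}, changes our bounds by constant factors only.
\item A randomized LCA must produce a correct labeling of the whole graph with probability at least $1-1/n$, for every input. The algorithm we construct achieves $1-n^{-b}$ for any prescribed constant $b$.
\item A node is \emph{seen} in a run once it has been queried or listed in a returned record. A probe of an unseen node is \emph{far}. An algorithm without far probes is \emph{connected}.
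\end{itemize}

We need one published result. Even, Medina and Ron \cite{EMR} give a deterministic connected LCA that properly colors a bounded-degree graph with a bounded number of colors, using $O(\log^* n)$ probes. It works with identifiers from any polynomial range. Applied to a power of the graph, it gives, for any constant $k$, a bounded coloring in which distinct nodes within distance $k$ have distinct colors. See also \cite[Section~1.2]{RS}.

\subsection*{Related Work}

Rosenbaum and Suomela \cite{RS} began the classification of LCLs by probe complexity. Their VOLUME model allows only connected algorithms with private randomness. Further complexity classes for LCAs appear in \cite{Peng}. The closest work is \cite{BGR}, whose $o(\sqrt{\log n})$ bound is, to our knowledge, the best earlier speedup on general bounded-degree graphs. It is proved by a union bound over graphs with exponentially large identifiers, following Chang, Kopelowitz and Pettie \cite{CKP}.

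Several ingredients of our speedup are known. Chang and Pettie \cite{CP} run an algorithm with a fixed, false value of $n$ and treat its failures as an instance of the Local Lemma. G\"o\"os et al.\ \cite{GHLMS} remove far probes by padding the graph and randomizing identifiers. Brandt, Maus and Uitto \cite{BMU} fix variables greedily along a coloring, under a criterion exponential in the dependency degree. Our averaging of martingales is akin to the combination of ``specialists'' in online prediction \cite{FSSW}. What we add is the choice of a seed by counting shapes, and the recursive halving of explore sets.

In the counterexample, the counter is a slowed-down form of Langdon's method of generating permutations \cite{Langdon}. That $t$ nodes with pointers can store about $t\log t$ bits is familiar from pointer machines \cite{vEB}. Encoding a computation in the input, and letting the output point to errors in the encoding, is a standard way to design LCLs \cite{BHKLOS}. Balliu et al.\ \cite{BGK} first showed that shared randomness can help with an LCL, as measured by distributed rounds.

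\section{Explore Sets}\label{sec:explore}

Fix an LCL $\Pi$ of radius $r$ and a size $m$. Let $A$ be a randomized LCA that solves $\Pi$ on $m$-node graphs with at most $T\ge2$ probes. Hidden constants depend only on $\Pi$. We want to use $A$ on graphs of every size.

\subsection{Far Probes}

A \emph{naming} of a graph is a map $X$ from its nodes to $[m]$, not necessarily injective. Given a naming, the \emph{localized} algorithm $A^\circ$ runs $A$ with size parameter $m$ and shows it names in place of identifiers. When $A$ asks for a name, $A^\circ$ probes the first node with that name seen in the current run. If there is none, it answers with the record of an isolated node bearing a fixed label. Should $A$ exceed $T$ probes or fail to return a label, $A^\circ$ returns a default label.

\begin{lemma}\label{lem:far}
Let $v$ be a node of any input graph. If the seed is random and names are independent and uniform, then the output of $A^\circ$ violates the constraint at $v$ with probability at most $2^{O(T)}/m$.
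\end{lemma}

\begin{proof}
Let $H$ be the subgraph induced by the ball of radius $r+T$ around $v$, with ports renumbered at its boundary. It has $D=2^{O(T)}$ nodes, and we may assume $D\le m$. The runs of $A^\circ$ at nodes within distance $r$ of $v$ are the same in $H$ as in the whole graph. So is the constraint at $v$.

The names in $H$ are distinct except with probability at most $D^2/m$. When they are distinct, add isolated nodes bearing the fixed label and the remaining names. This is a legal input for $A$, on which it errs with probability at most $1/m$.

On that input, the relevant runs of $A$ and $A^\circ$ agree unless a run of $A^\circ$ asks for the name of a node of $H$ that it has not seen. Condition on the seed and on the history of one such run. The names of the nodes it has not seen are still uniform, so its next request hits one with probability at most $D/m$. There are $O(T)$ requests in all. The total probability is thus at most $(D^2+1+O(TD))/m$.
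\end{proof}

\subsection{Shapes}

The \emph{inspection} at $v$ is the following procedure. Probe all nodes within distance $r$ of $v$, breadth first and in port order. Run $A^\circ$ afresh at each of them, in the same order. Then report whether the constraint at $v$ is violated.

The \emph{explore set} of an inspection is the set of nodes it sees. It is connected, contains $v$, and has at most $k$ nodes, for a bound $k=O(T)$ that we now fix.

\begin{definition}[Shape]
Number the nodes of the explore set in the order in which they are first seen. The \emph{shape} of the inspection lists, for each probe in turn, the number of the probed node, its input label, and the numbers of its neighbors in port order. A shape $\sigma$ \emph{occurs} at a node $v$ if performing the listed probes, starting from $v$ and numbering nodes in the same way, returns the listed data.
\end{definition}

A shape contains no names. Where it occurs, it singles out distinct nodes $v_1=v,v_2,\dots,v_{a}$, where $a=a(\sigma)\le k$. There are $O(T)$ probes, with $k^{O(1)}$ possible entries for each. Hence there are at most $2^{O(T\log T)}$ shapes over all graphs together.

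\begin{example}\label{ex:chords}
Take a directed cycle $x_1,\dots,x_t$ with $x_1$ marked, and a labeled pointer from each $x_i$ to $x_{\pi(i)}$, for a permutation $\pi$. Reading this structure takes $t$ probes. Different permutations give different shapes, so the count has the right order of growth in the exponent.
\qed\end{example}

The next lemma is the counterpart, in this setting, of the Determination and Discrimination clauses of \cite{BDG}.

\begin{lemma}\label{lem:det}
For every shape $\sigma$ and seed $\rho$ there is a set $F(\sigma,\rho)\subseteq[m]^{a(\sigma)}$ with the following property. Wherever $\sigma$ occurs, with nodes $v_1,\dots,v_a$, the inspection at $v_1$ has shape $\sigma$ and reports a violation if and only if $(X(v_1),\dots,X(v_a))\in F(\sigma,\rho)$.
\end{lemma}

\begin{proof}
Consider two occurrences of $\sigma$, possibly in different graphs, with the same names on corresponding nodes. Suppose the first inspection has shape $\sigma$. Each probe is chosen on the basis of the seed, the data returned so far, and the names seen so far. By induction, the second inspection makes corresponding probes and receives the same data. It therefore has the same shape, finds the same ball of radius $r$, and computes the same outputs on it.
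\end{proof}

\subsection{Fixing the Seed}

Let $q(\sigma,\rho)=|F(\sigma,\rho)|/m^{a(\sigma)}$. Because there are few shapes, one seed serves all graphs.

\begin{lemma}\label{lem:seed}
There is a seed $\rho$ with $\sum_\sigma q(\sigma,\rho)\le 2^{O(T\log T)}/m$.
\end{lemma}

\begin{proof}
Each shape occurs somewhere. Apply Lemmas~\ref{lem:far} and~\ref{lem:det} at that place. The average of $q(\sigma,\rho)$ over seeds is then at most $2^{O(T)}/m$. Sum over the shapes, and take a seed for which the sum is at most its average.
\end{proof}

\section{Avoidance}\label{sec:avoid}

It remains to choose names deterministically so that no inspection reports a violation.

Call a nonempty set of nodes \emph{small} if it is connected and has at most $k$ nodes, where $k\ge2$. Suppose that each small set $S$ has an event $E_S$, which depends only on the names in $S$. Suppose also that $\Pr[E_S]\le q$ under independent uniform names, where $q>0$. We will name the nodes one at a time, in a given order $u_1,u_2,\dots$.

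\subsection{Bets}

\begin{definition}[Bet]
A \emph{bet} on a set $S$ is a sequence of positive quantities $M(0)=1,M(1),\dots$, where $M(i)$ is a function of the first $i$ names, such that:
\begin{itemize}
\item if $u_i\notin S$, then $M(i)=M(i-1)$;
\item if $u_i\in S$, then the average of $M(i)$ over the name of $u_i$ is $M(i-1)$.
\end{itemize}
\end{definition}

In other words, a bet is a positive martingale that moves only at nodes of $S$. The basic example is
\[
B_S(i)=\frac{\Pr[E_S\mid\text{the first $i$ names}]+q}{\Pr[E_S]+q}\;.
\]
If $E_S$ occurs, then $B_S$ ends above $1/(2q)$. Our task is therefore to keep all these bets low.

Two operations produce new bets. First, an arithmetic mean of bets on $S$ is a bet on $S$. Second, a bet $M$ on $S$ has a \emph{restriction} to any $W\subseteq S$:
\[
(M|W)(i)=\prod_{j\le i,\ u_j\in W}\frac{M(j)}{M(j-1)}\;.
\]
Each new factor has average $1$, so $M|W$ is a bet on $W$. Its factors may depend on earlier names outside $W$, which the definition allows. If $S$ is the disjoint union of $W$ and $W'$, then $M=(M|W)\,(M|W')$.

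One could let each node $u$ average the bets $B_S|\{u\}$ over all small sets containing it, and keep that average at most $1$. This loses a factor $2^{O(k)}$ at every node, and $2^{O(k^2)}$ over a set. It would only recover the $\sqrt{\log n}$ bound. We do better by averaging in stages.

\subsection{Halving}

We use two elementary facts about graphs of degree at most $\Delta$.

First, fewer than $\Delta^{2s}$ connected sets of at most $s$ nodes contain a given node. Indeed, such a set of $j$ nodes is traced by a walk of length $2(j-1)$ from that node.

Second, a connected set $S$ of $s\ge2$ nodes can be partitioned into two connected sets, each with at least $s/(2\Delta)$ nodes. To see this, take a centroid of a spanning tree and cut off its largest branch. That branch has between $(s-1)/\Delta$ and $s/2$ nodes. For each small $S$ of at least two nodes, fix the first such partition in the lexicographic order given by the true identifiers. Call its parts the \emph{halves} of $S$.

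\begin{theorem}[Avoidance]\label{thm:avoid}
There is a constant $C$, depending only on $\Delta$, such that if $q\le2^{-Ck\log k}$, then the nodes can be named in any given order so that no $E_S$ occurs. The name of $u$ depends only on the small sets containing $u$, their events and halves, the order within each of them, and the names already given in them.
\end{theorem}

\begin{proof}
We define a bet $M_W$ on every small set $W$, proceeding from larger sets to smaller ones. Let $M_W$ be the arithmetic mean of $B_W$ and of all the bets $M_S|W$, where $S$ ranges over the small sets that have $W$ as a half.

Every such $S$ contains $W$ and has at most $2\Delta|W|$ nodes. So the mean has at most $K^{|W|}$ terms, where $K=\Delta^{4\Delta}$. As all terms are positive,
\[
B_W\le K^{|W|}M_W
\qquad\text{and}\qquad
M_S|W\le K^{|W|}M_W\;.
\]
In particular, if $S$ has halves $W$ and $W'$, then at all times
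\begin{equation}\label{eq:half}
M_S=(M_S|W)\,(M_S|W')\le K^{|S|}\,M_W\,M_{W'}\;.
\end{equation}

When the turn of $u$ comes, give it the least name that leaves $M_{\{u\}}\le1$. There is one, because this bet has not yet moved and its average after the move is $1$. It never moves again. The definition of $M_{\{u\}}$ refers only to small sets containing $u$, so the choice has the stated dependence.

Now apply (\ref{eq:half}) to a small set $S$, then to its halves, and so on down to singletons. Each halving multiplies size by at most $1-1/(2\Delta)$. Hence there are at most $d=\lceil2\Delta\ln k\rceil$ generations of sets that get halved. The sets in one generation are disjoint, so together they contribute a factor of at most $K^{|S|}$. The singletons contribute at most $1$. Thus $M_S\le K^{dk}$ and
\[
B_S\le K^{(d+1)k}\;.
\]
For a suitable $C$ this is at most $1/(2q)$, and so $E_S$ does not occur.
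\end{proof}

\subsection{The Gap Theorem}

A fast algorithm is needed for only one sufficiently large size.

\begin{theorem}[Gap Theorem]\label{thm:gap}
For every LCL $\Pi$ there are $\varepsilon>0$ and $m_0$ with the following property. Suppose that, for some $m\ge m_0$, a randomized LCA solves $\Pi$ on $m$-node graphs with at most $\varepsilon\log m/\log\log m$ probes. Then a deterministic connected LCA solves $\Pi$ on graphs of all sizes $n$ with $O(\log^* n)$ probes.
\end{theorem}

\begin{proof}
Put $T=\lfloor\varepsilon\log m/\log\log m\rfloor$, and fix the seed $\rho$ of Lemma~\ref{lem:seed}. In any input graph, let $E_S$ be the event that the inspection at some node of $S$ has explore set $S$ and reports a violation.

By Lemma~\ref{lem:det}, this event depends only on the names in $S$, and it can be written down from the records of the nodes in $S$. Moreover,
\[
\Pr[E_S]\le k\sum_\sigma q(\sigma,\rho)\le 2^{O(T\log T)}/m\;.
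\]
We have $k=O(T)$ and $T\log T\le\varepsilon\log m$. So, for small $\varepsilon$ and large $m_0$, this probability is at most $2^{-Ck\log k}$. Theorem~\ref{thm:avoid} gives a naming under which no inspection reports a violation. With that naming, $A^\circ$ solves $\Pi$.

From now on $m$, $T$ and $k$ are constants. Use \cite{EMR} to color the graph so that distinct nodes within distance $k$ have distinct colors, and order the nodes by color. Ties do not matter, since no small set contains two nodes of one color. The name of $u$ is determined by the records and colors within distance $k$ of $u$, together with the names of nodes of smaller color in that ball. This recursion has bounded depth and bounded branching. A name therefore costs $O(\log^* n)$ probes, none of them far. A run of $A^\circ$ needs only a bounded number of names.
\end{proof}

\section{Counters}\label{sec:counter}

We turn to the counterexample. The task will be to $2$-color a path that has a counter attached to each node. From one node to the next, the counter advances by a step.

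If the period is odd, parity of the counter's position gives a proper coloring except at the one place where the cycle of states is cut. A shared seed can select that place at random. If the period is much larger than $n$, the selected state is unlikely to appear in the graph at all. A binary counter with such a period takes $\Omega(\log n)$ probes to read. Example~\ref{ex:chords} suggests a cheaper one.

\subsection{A Factorial Counter}

\begin{definition}[Counter]
A \emph{state} of the counter of size $t\ge1$ is a triple $(\pi,w,j)$, where $\pi$ is a permutation of $[t]$ and $1\le j\le w\le t$. Its successor is obtained as follows.
\begin{itemize}
\item If $j<w$, exchange the values $\pi(j)$ and $\pi(j+1)$, and increase $j$ by one.
\item If $j=w$, set $j$ to $1$. Decrease $w$ by one if $w>1$ and $\pi(w)=w$. Otherwise set $w$ to $t$; this is a \emph{reset}.
\end{itemize}
\end{definition}

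The $w$ steps that start from a state $(\pi,w,1)$ form a \emph{sweep} of width $w$. A sweep rotates the first $w$ values of $\pi$ by one place and then chooses the next width.

\begin{example}
For $t=2$, writing permutations as lists of values, we get a cycle of length five:
\[
(12,2,1)\to(21,2,2)\to(21,2,1)\to(12,2,2)\to(12,1,1)\to(12,2,1)\;.
\]
It has two sweeps of width $2$ and one of width $1$.
\qed\end{example}

\begin{lemma}\label{lem:counter}
All states of the counter of size $t$ lead into the same cycle. This cycle contains $(\id,t,1)$ and has odd length $N_t=(t+1)!-1$.
\end{lemma}

\begin{proof}
We show by induction on $t$ that there is a single cycle, that it contains $(\id,t,1)$, and that it has $w!$ sweeps of width $w$ for each $w\le t$. For $t=1$ there is just one state.

Let $t>1$. The width cannot decrease forever, so every run reaches a reset. Sweeps of width $t$ then follow until one of them leaves $\pi(t)=t$. The run is now in a state $(\pi,t-1,1)$.

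From there it imitates the counter of size $t-1$, with one difference. After each reset it inserts $t$ sweeps of width $t$. These restore $\pi$, and only the last of them leaves $\pi(t)=t$. They thus lead to the state that the smaller counter reaches directly.

Hence every run enters the cycle obtained from the smaller cycle by these insertions. The smaller cycle has $(t-1)!$ resets, one before each of its sweeps of full width. So $t!$ sweeps of width $t$ are inserted. The reset that yields $(\id,t-1,1)$ in the smaller counter yields $(\id,t,1)$ in the larger.

Finally, the length of the cycle is $\sum_{w\le t}w\cdot w!=(t+1)!-1$.
\end{proof}

We represent $j$ and $w$ by marks $\mJ$ and $\mW$ at those positions. A step is then described by a word of length $t$. Its $i$th letter consists of the marks at $i$ before the step, the marks at $i$ after the step, and the truth value of $\pi(i)=i$ before the step.

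Call a word over this alphabet \emph{legal} if two conditions hold. The old marks consist of one $\mJ$ and one $\mW$, with $\mJ$ no later than $\mW$. The new marks are those that the definition prescribes, given the old marks and the truth value at $\mW$. Each mark stays put, moves by one place, or jumps to an end of the word. So the legal words of all lengths form a regular language. Fix a deterministic finite automaton for it.

\subsection{Rings}

Our input graphs have degree at most $8$. The input label of a node $x$ specifies:
\begin{itemize}
\item four \emph{pointers} $sx$, $cx$, $fx$ and $px$, each of which is undefined, or $x$ itself, or a neighbor of $x$;
\item whether $x$ is a \emph{head}, and a further bit $\beta(x)$;
\item a subset of the marks $\{\mJ,\mW\}$, and an automaton state $\alpha(x)$.
\end{itemize}
A pointer to a neighbor is given by a port, or equally by a label on a half-edge. A pointer that does not designate a unique node counts as undefined. We compose pointers from right to left.

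The intended meaning is that $s$ goes around a counter, $p$ holds its permutation, $f$ goes forward in time, and $c$ goes to a counter of twice the size. A node is a \emph{pivot} if it has the mark $\mJ$ but not $\mW$. An equation between pointer terms always asserts that both sides are defined.

\begin{definition}[Soundness]
A node $x$ is \emph{sound} if the following hold.
\begin{enumerate}
\item[(S1)] If $cx$ is defined, then $csx=sscx$, the node $cx$ is a head exactly when $x$ is, and $scx$ is not a head.
\item[(S2)] If $fx$ is defined, then $fsx=sfx$, the node $fx$ is a head exactly when $x$ is, and no $y\ne x$ has $fy=fx$. If $cx$ is defined as well, then $fcx=cfx$.
\item[(S3)] Suppose $fx$ is defined. If $x$ is a pivot, then $pfx=fpsx$ and $pfsx=fpx$. If neither $x$ nor $sx$ is a pivot, then $pfsx=fpsx$.
\item[(S4)] Suppose $fx$ is defined. Let $\alpha'$ be the state reached from $\alpha(x)$ on the letter made of the marks of $x$, the marks of $fx$, and the truth value of $px=x$. If $x$ is a head, then $\alpha(x)$ is the initial state. If $sx$ is a head, then $\alpha'$ is accepting; otherwise $\alpha'=\alpha(sx)$.
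\end{enumerate}
\end{definition}

Soundness depends only on the input within a constant distance of $x$.

\begin{definition}[Ring]
A \emph{ring} of size $\ell$ is a sequence $x_1,\dots,x_\ell$ with $sx_i=x_{i+1}$ for $i<\ell$ and $sx_\ell=x_1$, in which $x_i$ is a head exactly when $i=1$. We say that $x_1$ \emph{heads} it. The ring is \emph{sound} if all its nodes are, and \emph{closed} if $p$ permutes its nodes. It \emph{encodes} $(\pi,w,j)$ if $px_i=x_{\pi(i)}$ for all $i$ and its only marks are $\mW$ at $x_w$ and $\mJ$ at $x_j$.
\end{definition}

The nodes of a ring are distinct, since a repetition would bring the head back early. A sound ring need not be closed, because its $p$-pointers may lead to other rings. We will cope with this by using the fact that such a defect persists through time.

\begin{lemma}\label{lem:ring}
Let $x$ head a sound ring of size $\ell$.
\begin{enumerate}
\item[(a)] If $cx$ is defined, then it heads a ring of size $2\ell$.
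\item[(b)] If $fx$ is defined, then it heads a ring of size $\ell$, which is closed if and only if the ring of $x$ is. When they are closed, the two rings encode a state and its successor.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the ring be $x_1,\dots,x_\ell$. For (a), applying (S1) along the ring shows that $cx_1,scx_1,\dots,cx_\ell,scx_\ell$ is a ring.

For (b), applying (S2) along the ring shows that $fx_1,\dots,fx_\ell$ is a ring. By (S4), the word formed by the two rings is legal. So the marks of the first ring sit at positions $j\le w$. The only pivot is $x_j$ if $j<w$, and there is none if $j=w$. Let $\theta$ be the transposition of $j$ and $j+1$ in the former case, and the identity in the latter. Then (S3) gives
\begin{equation}\label{eq:transport}
pfx_i=fpx_{\theta(i)}\qquad\text{for all } i\in[\ell]\;.
\end{equation}
If the first ring is closed, then (\ref{eq:transport}) and legality show that the second is closed and encodes the successor state.

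Conversely, suppose that the second ring is closed. By (\ref{eq:transport}), each $fx_{i'}$ equals $fpx_i$ for some $i$. The uniqueness clause of (S2) at $x_{i'}$ gives $x_{i'}=px_i$. Thus the $\ell$ nodes $px_i$ include all of the first ring, and $p$ permutes it.
\end{proof}

\section{The Clock Problem}\label{sec:clock}

\subsection{Rules}

Say that $y$ \emph{follows} $x$ if $y=sx$ and $y$ is not a head. A \emph{base} node is a head $x$ with $sx=x$, that is, a ring of size one.

\begin{definition}[\Clock]
Each node $x$ outputs $\Col(x)\in\{0,1\}$, $\Tag(x)\in\{0,1,\bot\}$, and three flags $U(x)$, $D(x)$ and $L(x)$. The constraints are these:
\begin{enumerate}
\item[(R1)] If $U(x)$, then $x$ is unsound, or $U(y)$ for a node $y$ that follows $x$.
\item[(R2)] If $D(x)$, then $px=x$ fails, or $D(y)$ for a node $y$ that follows $x$.
\item[(R3)] If $L(x)$ but not $U(x)$, then $D(x)$ holds, and so does $L(fx)$ if $fx$ is defined.
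\item[(R4)] If $\Tag(x)\ne\bot$ but not $L(x)$, then $\Tag(x)$ equals $\Tag(cx)$ if $cx$ is defined, and $\beta(x)$ otherwise.
\item[(R5)] If $x$ is a base node, $fx$ is defined, and $\Tag(x)=\bot$, then $\Col(x)\ne\Col(fx)$.
\end{enumerate}
\end{definition}

These rules have constant radius, so \Clock{} is an LCL. There is no promise on the input.

Rule (R5) asks for a $2$-coloring of the base nodes along the time direction. A tag excuses a node from this duty, and there are two ways to obtain one. The node may report the bit at the end of its chain of $c$-pointers. Or that chain may reach a node with the flag $L$. This flag claims that the ring will not show the identity permutation before time runs out or an unsound node appears. The flags $U$ and $D$ supply the evidence.

\subsection{The Algorithm}

\begin{lemma}\label{lem:upper}
For every constant $b\ge1$, a connected randomized LCA solves \Clock{} with $O(\log n/\log\log n)$ probes and error probability at most $n^{-b}$. Its seed has $O(\log n)$ bits.
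\end{lemma}

\begin{proof}
Let $t=2^h$ be the least power of two with $N_t\ge2n^{b+1}$. Then $t=O(\log n/\log\log n)$. Use $\lceil\log_2N_t\rceil=O(\log n)$ shared bits to select a state $z^*$ on the cycle of the counter of size $t$, with no state having probability above $2/N_t$. The output at $x$ is as follows.
\begin{itemize}
\item $U(x)$ holds if an unsound node is reached from $x$ by passing fewer than $t$ times to the following node. The flag $D(x)$ is defined in the same way, for a node $y$ at which $py=y$ fails.
\item $L(x)$ holds if $x$ heads a ring of size at most $t$ that is unsound or not closed.
\item If $x$ does not head a ring of size at most $t$, then $\Tag(x)=\bot$. Otherwise $\Tag(x)$ is $0$ if $L(x)$ holds; failing that, it is $\beta(x)$ if $cx$ is undefined; and failing that, it is $\Tag(cx)$.
\item If $c^hx$ heads a ring of size $t$ that encodes a state $z$, then $\Col(x)$ is the parity of the least number of steps from $z$ to $z^*$. This number exists by Lemma~\ref{lem:counter}. Otherwise $\Col(x)=0$.
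\end{itemize}

The flags and the color cost $O(t)$ probes. The tag is computed recursively, and a recursive call is made only from a sound ring. By Lemma~\ref{lem:ring}(a), the size doubles with each call. A ring of size $\ell\le t$ costs $O(\ell)$ probes, and abandoning the search for a ring costs $O(t)$. So the tag also costs $O(t)$ probes in total.

Rules (R1), (R2) and (R4) hold by construction. For (R3), suppose that $L(x)$ holds and $U(x)$ does not. The ring of $x$ is then sound but not closed. Some node $y$ on it must fail $py=y$, so $D(x)$ holds. If $fx$ is defined, Lemma~\ref{lem:ring}(b) gives $L(fx)$.

For (R5), let $x$ be a base node with $fx$ defined and $\Tag(x)=\bot$. By the definition of the tag and Lemma~\ref{lem:ring}(a), the node $c^ix$ heads a sound closed ring of size $2^i$ for each $i\le h$. Repeated use of (S2) gives $fc^hx=c^hfx$. By Lemma~\ref{lem:ring}(b), the rings at $c^hx$ and $c^hfx$ encode a state $z$ and its successor. Unless $z=z^*$, their distances to $z^*$ differ by one, so the colors of $x$ and $fx$ differ.

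Neither the tags nor the states $z$ depend on the seed. The error probability is therefore at most $2n/N_t\le n^{-b}$.
\end{proof}

\subsection{No Speedup}

\begin{lemma}\label{lem:lower}
No deterministic connected LCA solves \Clock{} with $O(\log^* n)$ probes.
\end{lemma}

\begin{proof}
Suppose that one does. Take $n$ large, and let $R=O(\log^* n)$ bound its number of probes. Put
\[
H=R+1,\qquad P=(2R+3)\prod_{\lambda=0}^{H}N_{2^\lambda},\qquad Z=P+2R+2\;.
\]
The number $P$ is odd.

We build an input with a node $(a,\lambda,i)$ for every time $0\le a\le Z$, level $0\le\lambda\le H$ and position $i\in[2^\lambda]$. The nodes of one time and level form a ring, in order of position. Let
\[
c(a,\lambda,i)=(a,\lambda+1,2i-1),\qquad f(a,\lambda,i)=(a+1,\lambda,i)\;,
\]
where these nodes exist, and leave the pointers undefined elsewhere. The ring of time $a$ and level $\lambda$ encodes the state that lies $Z-a$ steps before $(\id,2^\lambda,1)$ on the cycle of its counter. Its automaton states come from the accepting run for the step out of that state. All bits $\beta$ are $0$.

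Join each node to the other nodes it points to, and number its ports by the lexicographic order of its neighbors. Each of the four pointers is injective, so degrees are at most $8$. An edge changes time and level by at most one. There are $2^{2^{O(R)}}$ nodes, which is at most $n$ for large $n$. Add isolated nodes to reach $n$; they play no further part.

Every node $(a,\lambda,i)$ is sound. Consider any correct output. By (R1), $U$ is false on all rings. At time $Z$ all permutations are the identity, so (R2) makes $D$ false there. By (R3), $L$ is false at time $Z$, and then at all earlier times. By (R4), the tag of the base node $x_a=(a,0,1)$ is either $\bot$ or $\beta(a,H,1)$.

This conclusion holds whatever the bits $\beta$ are. The run at $x_a$ sees only nodes within distance $R<H$, so it is unchanged if we flip $\beta(a,H,1)$. Hence the algorithm outputs $\Tag(x_a)=\bot$ under every assignment of distinct identifiers. By (R5), it colors consecutive base nodes differently.

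Now assign provisional identifiers by an injective function of $(a\bmod P,\lambda,i)$. For $R+1\le a\le R+1+P$, let $\chi(a)$ be the color that the algorithm returns at $x_a$ with these identifiers. The runs at $x_a$ and $x_{a+1}$ together see at most $2R+2<P$ consecutive times. On those times the provisional identifiers are distinct, so they extend to a legal assignment. It follows that $\chi(a)\ne\chi(a+1)$ for $R+1\le a\le R+P$.

On the other hand, the runs at $x_{R+1}$ and $x_{R+1+P}$ stay within times $1,\dots,Z-1$. In that range, labels, ports and provisional identifiers all have period $P$. So $\chi(R+1)=\chi(R+1+P)$. This is impossible after an odd number of alternations.
\end{proof}

\subsection{The Threshold}

The two halves of the paper now combine.

\begin{theorem}[Threshold Theorem]\label{thm:main}
Every LCL with a randomized LCA of probe complexity $o(\log n/\log\log n)$ has a deterministic LCA of probe complexity $O(\log^* n)$. The LCL \Clock{} has randomized probe complexity $\Theta(\log n/\log\log n)$. In particular, Conjecture~1.3 of \cite{BGR} is false.
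\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:gap}. The upper bound for \Clock{} is Lemma~\ref{lem:upper}. By Lemma~\ref{lem:lower}, the conclusion of Theorem~\ref{thm:gap} fails for \Clock. Hence, at every size $n\ge m_0$, every LCA for it needs more than $\varepsilon\log n/\log\log n$ probes. This covers randomized and deterministic algorithms, with or without far probes.
\end{proof}

\section{Two Variations}

\subsection{Error Probability}

The threshold is the same for every inverse polynomial error bound. If the algorithm of Section~\ref{sec:explore} errs with probability $m^{-\delta}$, for a constant $0<\delta\le1$, then the bounds of Lemmas~\ref{lem:far} and~\ref{lem:seed} hold with $m^\delta$ in the denominator. Theorem~\ref{thm:gap} follows, with $\varepsilon$ and $m_0$ now depending on $\delta$. Lemma~\ref{lem:upper} already allows any constant exponent.

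\subsection{Private Randomness}

In the VOLUME model \cite{RS}, algorithms are connected, identifiers come from a polynomial range, and each node has its own random bits. Such an algorithm is in particular an LCA, since the seed can hold a string for every identifier. Conversely, the algorithm produced by Theorem~\ref{thm:gap} works with polynomial identifiers. It uses them only to tell nodes apart, to color, and to choose halves.

So no LCL has randomized VOLUME complexity between $\omega(\log^* n)$ and $o(\log n/\log\log n)$. This also improves the $o(\sqrt{\log n})$ bound of \cite{BGR} for that model.

\section{Discussion}

The gap above $\log^* n$ for local computation algorithms ends at $\Theta(\log n/\log\log n)$. Both sides of this statement reflect the number of shapes that an exploration can take. While that number is a small power of $n$, a single seed works for all shapes, and the remaining randomness can be removed greedily. Once it is a large power of $n$, a seed can place all its errors on a shape that the input probably does not contain.

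Our algorithm for \Clock{} uses the shared seed, which is part of the model in which the conjecture was posed. We have not determined whether the gap for private randomness ends at the same place or continues to $\log n$. One way to extend it would be to replace $k\log k$ by $k$ in Theorem~\ref{thm:avoid}.

\end{document}
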